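\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Compactness of Lagrangian self-shrinkers]{Compactness of Lagrangian self-shrinkers in $\C^2$ by linear elliptic estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen and Ma proved that a sequence of closed Lagrangian self-shrinkers in $\C^2$ with bounded area and convergent conformal structures subconverges smoothly to a branched Lagrangian self-shrinker. We give a direct proof, with no blow-up analysis. The Lagrangian angle $\theta$ has bounded Dirichlet energy and obeys the maximum principle, so it has a uniform modulus of continuity. The immersion $F$ solves the linear equation $\dv(e^{-i\theta}dF)=0$, and the theorem follows from standard linear estimates. We also reprove their theorems on spheres and on tori. Branch points are allowed throughout.
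\end{abstract}


\maketitle

\section{Introduction}

An immersion $F$ into Euclidean space is a {\sl self-shrinker} when its mean curvature vector $\vec H$ and the normal part $F^\perp$ of its position are related by
\begin{equation}\label{shrinker}
\vec H=-F^\perp .
\end{equation}
Such immersions move by dilations under the mean curvature flow, and they model its type I singularities \cite{H}. We are concerned with Lagrangian self-shrinkers $F:\Sigma\to\C^2$. Throughout, $\Sigma$ denotes a closed oriented surface, which we may take to be connected.

Smoczyk \cite{Sm} showed that $\Sigma$ cannot be a sphere. Chen and Ma \cite{CM1} extended this to branched immersions, whose definition is recalled in Section \ref{sec branched}.

\begin{thm}[\cite{CM1}]\label{sphere}
No branched conformal immersion $\mathbb S^2\to\C^2$ is a Lagrangian self-shrinker.
\end{thm}

Their main result is the following compactness theorem. It was proved for immersions $F_n$ in \cite{CM1}, and in the form given here in \cite[Theorem 3.1]{CM2}.

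\begin{thm}[\cite{CM1,CM2}]\label{main}
Let $h_n\to h$ be a smoothly convergent sequence of Riemannian metrics on $\Sigma$, and let $F_n:(\Sigma,h_n)\to\C^2$ be conformal Lagrangian self-shrinkers, possibly branched, of area at most $\Lambda$. Then, along a subsequence, $F_n\to F_\infty$ in $C^\infty(\Sigma)$, where $F_\infty:(\Sigma,h)\to\C^2$ is a branched conformal Lagrangian self-shrinker.
\end{thm}

The proofs in \cite{CM1,CM2}, which are the only ones we know, run as follows. Simon's diameter estimate \cite{S} confines the surfaces to a ball. This ball, with the Gaussian metric, is embedded in a closed manifold, so that the $F_n$ become harmonic maps to which the bubble tree theory of Sacks--Uhlenbeck \cite{SU} and Parker \cite{P} applies. Bubbles are then excluded by Theorem \ref{sphere}, which in turn is derived from a removable singularity theorem for the mean curvature form.

Our proof of Theorem \ref{main} uses none of these steps. Locally, the Lagrangian angle $\theta$ and the map $F$ satisfy
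\begin{equation}\label{pair}
\dv\big(e^{-|F|^2/2}\,d\theta\big)=0,\qquad \dv\big(e^{-i\theta}\,dF\big)=0,
\end{equation}
and $\int_\Sigma|d\theta|^2$ is twice the area. However large $F$ may be, the first equation gives the maximum principle for $\theta$. By the Courant--Lebesgue argument \cite{C}, $\theta$ is therefore nearly constant on discs of a fixed radius. On these discs the second equation is a small perturbation of Laplace's equation, and the Calder\'on--Zygmund inequality bounds $dF$ in $L^4$. The remaining estimates are routine. Besides textbook linear theory we quote only the Hartman--Wintner theorem, to see that the critical points of the limit are isolated.

The identities we use are not new. The first equation in \eqref{pair} and the value of $\int_\Sigma|d\theta|^2$ are in Castro--Lerma \cite{CL}, and the formula $d\theta=\la iF,dF\ra$ occurs, in other notation, in Section 2 of \cite{CM1}. The second equation in \eqref{pair} holds for every conformal Lagrangian immersion. It is familiar from the theory of Hamiltonian stationary surfaces developed by Schoen and Wolfson \cite{SW}; see \cite[Section 2]{G} for this form of it. In that setting Chen and Ma \cite{CM3} use its nondivergence form to obtain higher estimates under a small energy hypothesis. Our contribution is the observation that the two equations together give estimates with no smallness hypothesis.

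For tori no assumption on the conformal structures is needed.

\begin{thm}[\cite{CM1,CM2}]\label{tori}
Let $F_n:T\to\C^2$ be Lagrangian self-shrinking tori, possibly branched, of area at most $\Lambda$.
\begin{enumerate}
\item[(i)] After reparametrization, a subsequence has a $C^\infty$ limit $F_\infty$, which is a branched conformal Lagrangian self-shrinking torus.
\item[(ii)] If $\Lambda<16\pi$, then $F_\infty$ is an embedding.
\end{enumerate}
\end{thm}

In \cite{CM1} this rests on bubble tree convergence over degenerating surfaces \cite{CLi,CT}. We use instead Wirtinger's inequality, which shows that $|d\theta|$ is somewhere of definite size. A degenerating sequence would then give a limit on an infinite cylinder with $d\theta$ nonzero and square integrable, and an integration by parts rules this out.

\section{Preliminaries}

Let $\la\cdot,\cdot\ra$ be the real inner product of $\C^2$, and let $\omega(X,Y)=\la iX,Y\ra$. Let $(M,h)$ be a connected oriented Riemannian surface without boundary, not necessarily compact. Norms of forms, the operators $\dv$ and $\Delta$, and integrals refer to $h$ unless we indicate otherwise. Consider a smooth map $F:M\to\C^2$ which is weakly conformal and Lagrangian:
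\begin{equation}\label{conf}
g:=F^*\la\cdot,\cdot\ra=\lambda h,\qquad F^*\omega=0,\qquad\text{where }\lambda=\tfrac12|dF|^2 .
\end{equation}
Its area element is $d\mu=\lambda\,dv_h$, and its area is denoted by $\mu(F)$. Put
\[
\beta=\la iF,dF\ra,\qquad \varphi=\tfrac12|F|^2,\qquad w=e^{-\varphi}.
\]
All three are smooth on $M$, even at the critical points of $F$. For an orthonormal frame $e_1,e_2$ we write $E_j=dF(e_j)$ and $\beta\cdot dF=\sum_j\beta(e_j)E_j$. Thus $|\beta\cdot dF|=\sqrt\lambda\,|\beta|$.

Where $\lambda>0$, the vectors $E_1,E_2,iE_1,iE_2$ are orthogonal and have length $\sqrt\lambda$, and the last two span the normal plane. Since $\la F,iE_j\ra=-\beta(e_j)$ and $\la F,E_j\ra=d\varphi(e_j)$, we get
\begin{equation}\label{frame}
\lambda F^\perp=-i\,\beta\cdot dF,\qquad \lambda|F^\perp|^2=|\beta|^2,\qquad \lambda|F|^2=|\beta|^2+|d\varphi|^2 .
\end{equation}
The last identity holds trivially where $\lambda=0$. As $\Delta F=\lambda\vec H$, equation \eqref{shrinker} is equivalent, where $\lambda>0$, to
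\begin{equation}\label{eq}
\Delta F=i\,\beta\cdot dF .
\end{equation}
By a {\sl solution} on $(M,h)$ we shall mean a smooth map satisfying \eqref{conf} and \eqref{eq} everywhere. This notion depends only on the conformal class of $h$, and it is preserved under smooth convergence of the pair $(F,h)$.

\begin{lem}\label{identities}
Every solution satisfies $d\beta=0$ and $\dv(w\beta)=0$. If $\beta=d\theta$ on an open set, then $\dv(e^{-i\theta}dF)=0$ there.
\end{lem}

\begin{proof}
First, $d\beta=2F^*\omega=0$. Next, since $\la iE_j,E_j\ra=0$, equation \eqref{eq} gives
\[
\dv\beta=\la iF,\Delta F\ra=\la F,\beta\cdot dF\ra=\beta\cdot d\varphi ,
\]
which says that $\dv(w\beta)=0$. Finally, $\dv(e^{-i\theta}dF)=e^{-i\theta}(\Delta F-i\,\beta\cdot dF)=0$.
\end{proof}

A local primitive $\theta$ of $\beta$ is the Lagrangian angle up to a constant, but we shall not need this interpretation.

\begin{lem}\label{closed}
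A nonconstant solution on a closed surface $\Sigma$ satisfies
\[
\int_\Sigma|\beta|^2=\int_\Sigma|dF|^2=2\mu(F),\qquad \min_\Sigma|F|\le\sqrt2\le\diam F(\Sigma).
\]
\end{lem}

\begin{proof}
By \eqref{eq} and \eqref{frame},
\[
\Delta\varphi=2\lambda-|\beta|^2,\qquad \Delta w=w\big(|d\varphi|^2-\Delta\varphi\big)=\lambda w\big(|F|^2-2\big).
\]
Integrating the first identity gives the equalities. Integrating the second gives $\min|F|\le\sqrt2$. For $\xi\in F(\Sigma)$ we have
\[
2\mu(F)=-\int_\Sigma\la F-\xi,\Delta F\ra\le\diam F(\Sigma)\int_\Sigma\sqrt\lambda\,|\beta|\le\sqrt2\,\mu(F)\diam F(\Sigma).\qedhere
\]
\end{proof}

Let $\D_r\subset\R^2$ be the disc of radius $r$ about $0$, let $\D=\D_1$, and let $D$ be the Euclidean gradient. From linear theory we use the weak maximum principle, the Sobolev, Poincar\'e and Morrey inequalities, and the interior Schauder and $W^{2,p}$ estimates \cite[Chapters 3, 6, 7, 9]{GT}. We also use the Calder\'on--Zygmund inequality in the following form. There is an absolute constant $C_0$ such that, for complex valued $v,f,X^1,X^2\in C_c^\infty(\D)$ and the Euclidean metric,
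\begin{equation}\label{CZ}
\Delta v=\dv X+f\quad\Longrightarrow\quad\|Dv\|_{L^4}\le C_0\big(\|X\|_{L^4}+\|f\|_{L^2}\big).
\end{equation}
Indeed, if $N$ is the Newtonian kernel, then $Dv=\sum_jD\partial_j(N*X^j)+DN*f$, and the two terms are bounded by \cite[Theorem 9.9]{GT} and \cite[Lemma 7.12]{GT}.

\section{Branched conformal Lagrangian self-shrinkers}\label{sec branched}

Following \cite{CM1}, we say that a smooth map $F:(\Sigma,h)\to\C^2$ with $F^*\la\cdot,\cdot\ra=\lambda h$ is a {\sl branched conformal immersion} if $B=\{\lambda=0\}$ is finite and the second fundamental form $A$ satisfies $\int_{\Sigma\setminus B}|A|_g^2\,d\mu<\infty$. It is a Lagrangian self-shrinker if its restriction to $\Sigma\setminus B$ is one.

The theorem of Hartman and Wintner (\cite{HW}, see also \cite{J}) states the following. Let $F$ be a smooth nonconstant map from a connected Riemannian surface to Euclidean space with $|\Delta F|\le C|dF|$, and let $z=x+iy$ be an isothermal coordinate centered at a point $p$. Then there is a nonzero homogeneous harmonic polynomial map $P$, of degree $m=m(p)\ge1$, such that
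\begin{equation}\label{HW}
F=F(p)+P+o(|z|^m),\qquad DF=DP+o(|z|^{m-1}).
\end{equation}

\begin{prop}\label{equiv}
The branched conformal Lagrangian self-shrinkers on $(\Sigma,h)$ are exactly the nonconstant solutions.
\end{prop}

\begin{proof}
Such a self-shrinker satisfies \eqref{conf} and \eqref{eq} on $\Sigma\setminus B$, and hence on $\Sigma$ by continuity.

Conversely, a nonconstant solution has $|\Delta F|\le|\beta||dF|$, so \eqref{HW} holds at every $p$. Write $P=c_1\operatorname{Re}z^m+c_2\operatorname{Im}z^m$. Since $F$ is weakly conformal, so is $P$, and thus $c_1\perp c_2$ and $|c_1|=|c_2|=:\kappa>0$. It follows that
\begin{equation}\label{expansion}
|F-F(p)|=(\kappa+o(1))|z|^m,\qquad d\mu=(m^2\kappa^2+o(1))|z|^{2m-2}\,dx\,dy .
\end{equation}
In particular $B=\{p:m(p)\ge2\}$ is finite, and \eqref{shrinker} holds off $B$. There the Gauss equation $|A|_g^2=|\vec H|^2-2K_g$ reads
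\[
\lambda|A|_g^2=|\beta|^2-2K_h+\Delta\log\lambda .
\]
For $\eps>0$, convexity of $t\mapsto\log(e^t+\eps)$ gives $\frac{\lambda}{\lambda+\eps}\Delta\log\lambda\le\Delta\log(\lambda+\eps)$, and the right side has integral zero. Hence
\[
\int_{\Sigma\setminus B}\frac{\lambda}{\lambda+\eps}\,|A|_g^2\,d\mu\le\int_\Sigma\big(|\beta|^2+2|K_h|\big).
\]
Letting $\eps\to0$ shows that $A$ is square integrable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sphere}]
Such a map would be a nonconstant solution on $\mathbb S^2$, where $\beta=d\theta$ globally. Then $\int w|\beta|^2=-\int\theta\dv(w\beta)=0$. This contradicts $\int|\beta|^2=2\mu(F)>0$.
\end{proof}

\section{Proof of Theorem \ref{main}}

We prove a local statement, which will serve for Theorem \ref{tori} as well. Write $\beta_n$ and $w_n$ for the form and the weight attached to $F_n$.

\begin{prop}\label{local}
Let $h_n\to h$ in $C^\infty_{loc}(M)$, and let $F_n$ be a solution on $(M,h_n)$. Suppose that $dF_n$ and $\beta_n$ are bounded in $L^2_{loc}(M)$, and that $\min_K|F_n|$ is bounded for some compact set $K\neq\emptyset$. Then a subsequence of $F_n$ converges in $C^\infty_{loc}(M)$ to a solution on $(M,h)$.
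\end{prop}

\begin{proof}
Constants $C$ are independent of $n$. Given $p\in M$, choose coordinates which identify a compact neighborhood of $p$ with $\overline\D$ and $p$ with $0$, and in which $h_{jk}(0)=\delta_{jk}$. In Steps 1 and 2, all operators and norms are the Euclidean ones of this chart. Write $\beta_n=d\theta_n$ with $\theta_n(0)=0$, and let $\gamma_n$ be the positive definite matrix $\sqrt{\det h_n}\,(h_n^{jk})$. By Lemma \ref{identities},
\begin{equation}\label{coords}
\dv(w_n\gamma_nD\theta_n)=0,\qquad \dv(a_nDF_n)=0,\qquad\text{where }a_n=e^{-i\theta_n}\gamma_n .
\end{equation}

\smallskip\noindent
{\it Step 1: the oscillation of $\theta_n$.} Let $0<r<\rho<1$. The maximum principle for the first equation in \eqref{coords} gives
\[
\big(\osc_{\D_r}\theta_n\big)^2\le\big(\osc_{\partial\D_\rho}\theta_n\big)^2\le\Big(\int_{\partial\D_\rho}|D\theta_n|\Big)^2\le2\pi\rho\int_{\partial\D_\rho}|D\theta_n|^2 .
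\]
Divide by $\rho$ and integrate over $r<\rho<1$ to obtain
\begin{equation}\label{CL}
\big(\osc_{\D_r}\theta_n\big)^2\log\frac1r\le2\pi\int_\D|\beta_n|^2\le C .
\end{equation}

\smallskip\noindent
{\it Step 2: an $L^4$ bound for $DF_n$.} The matrices $\gamma_n$ converge uniformly to a continuous matrix which equals $I$ at $0$. By this and \eqref{CL}, we can fix $r>0$ so that, for all large $n$, the operator norm of $I-a_n$ is at most $1/(2C_0)$ on $\D_r$. Fix $\eta\in C_c^\infty(\D_r)$ with $\eta=1$ on $\D_{r/2}$. Let $u$ be either complex component of $F_n$ minus its mean over $\D_r$, and put $v=\eta u$. Since $\dv(a_nDu)=0$,
\[
\Delta v=\dv\big((I-a_n)Dv+u\,a_nD\eta\big)+D\eta\cdot a_nDu .
\]
So \eqref{CZ} yields
\[
\|Dv\|_{L^4}\le\tfrac12\|Dv\|_{L^4}+C\|u\|_{L^4(\D_r)}+C\|Du\|_{L^2(\D_r)} .
\]
The first term on the right is finite and can be absorbed. The Sobolev--Poincar\'e inequality bounds the second term by a multiple of the third. Therefore
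\[
\|DF_n\|_{L^4(\D_{r/2})}\le C\|DF_n\|_{L^2(\D_r)}\le C .
\]
As $p$ was arbitrary, $dF_n$ is bounded in $L^4_{loc}(M)$.

\smallskip\noindent
{\it Step 3: higher derivatives.} By Morrey's inequality the $F_n$ are locally equicontinuous. Since $M$ is connected and $\min_K|F_n|$ is bounded, they are locally uniformly bounded. Now apply the interior estimates to
\[
\Delta_{h_n}F_n=i\,h_n^{jk}\la iF_n,\partial_jF_n\ra\,\partial_kF_n .
\]
Their constants are uniform because $h_n\to h$ smoothly. The right side is bounded in $L^2_{loc}$, so $F_n$ is bounded in $W^{2,2}_{loc}\subset W^{1,8}_{loc}$. Then the right side is bounded in $L^4_{loc}$, so $F_n$ is bounded in $W^{2,4}_{loc}\subset C^{1,1/2}_{loc}$. For $k\ge1$, a bound for $F_n$ in $C^{k,1/2}_{loc}$ bounds the right side in $C^{k-1,1/2}_{loc}$, and the Schauder estimate then bounds $F_n$ in $C^{k+1,1/2}_{loc}$. The Arzel\`a--Ascoli theorem completes the proof.
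\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Each $F_n$ is a nonconstant solution. By Lemma \ref{closed}, $dF_n$ and $\beta_n$ have $L^2(h_n)$ norms at most $\sqrt{2\Lambda}$, and $\min_\Sigma|F_n|\le\sqrt2$. Proposition \ref{local} gives a subsequence converging smoothly to a solution $F_\infty$ on $(\Sigma,h)$. It is nonconstant, since $\diam F_n(\Sigma)\ge\sqrt2$. By Proposition \ref{equiv} it is a branched conformal Lagrangian self-shrinker.
\end{proof}

\section{Proof of Theorem \ref{tori}}

We need three lemmas. The first consists of the Li--Yau inequality \cite{LY} and a consequence of Simon's diameter estimate \cite{S}. To cover branch points we include a proof, which is a version of Simon's monotonicity argument.

\begin{lem}\label{LY}
Let $F$ be a nonconstant solution on $\Sigma$ with $\mu(F)\le\Lambda$. Then $\sum_{F(p)=\xi}m(p)\le\Lambda/(8\pi)$ for every $\xi\in\C^2$, and $|F|\le R$ for some $R$ depending only on $\Lambda$.
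\end{lem}

\begin{proof}
Let $Y=F-\xi$ and $q=|Y|^2+\eps^2$. Off $B$,
\[
\tfrac12\Delta_g\log q=\frac{2\eps^2+2|Y^\perp|^2}{q^2}+\frac{\la Y^\perp,\vec H\ra}{q}\ge\frac{2\eps^2}{q^2}-\frac{|\vec H|^2}{8}.
\]
Let $\chi:\C^2\to[0,1]$ be smooth and equal to $1$ near $0$. Multiply by $\chi(Y)\,d\mu$ and integrate by parts. Branch points cause no difficulty, because $\Delta_gf\,d\mu=\Delta f\,dv_h$. We obtain
\begin{equation}\label{mono}
\int_\Sigma\chi(Y)\frac{2\eps^2}{q^2}\,d\mu\le\int_\Sigma\Big(\chi(Y)\frac{|\vec H|^2}{8}+\frac{|D\chi(Y)|}{|Y|}\Big)d\mu .
\end{equation}
Near a point $p\in F^{-1}(\xi)$, substitute $z=(\eps/\kappa)^{1/m}\zeta$ in \eqref{expansion}. By Fatou's lemma, as $\eps\to0$ every neighborhood of $p$ contributes to the left side at least
\[
\int_0^\infty\frac{2m^2s^{2m-2}}{(1+s^{2m})^2}\,2\pi s\,ds=2\pi m .
\]
So the right side of \eqref{mono} is at least $2\pi\sum_{F(p)=\xi}m(p)$. Since $\int|\vec H|^2d\mu=\int|\beta|^2\le2\Lambda$, the choice $\chi\equiv1$ proves the first assertion.

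Now fix $\chi$ with support in the open unit ball. For each $\xi\in F(\Sigma)$, the measure $(1+|\vec H|^2)\,d\mu$ then gives mass at least $c$ to $\{|F-\xi|<1\}$, where $c>0$ is absolute. Its total mass is at most $3\Lambda$. Recall that $F(\Sigma)$ is connected and $\min|F|\le\sqrt2$. If $\max|F|\ge2k$ for a positive integer $k$, the image therefore contains points of norms $2,4,\dots,2k$. The unit balls about them are disjoint, so $k\le3\Lambda/c$.
\end{proof}

The next two lemmas concern quotients of $\C$ with the metric $dx^2+dy^2$. For a function $f$ of period $1$ in $x$, let $\hat f(y)=\int_0^1f(x,y)\,dx$. Wirtinger's inequality says that $\int_0^1|f-\hat f|^2dx\le(2\pi)^{-2}\int_0^1|f_x|^2dx$. Testing an equation against $f-\hat f$ is a standard device, which goes back at least to \cite{SU}.

\begin{lem}\label{gap}
A nonconstant solution on $\C/(\Z+\tau\Z)$, where $\operatorname{Im}\tau>0$, satisfies $\max|\beta|\ge2\pi$.
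\end{lem}

\begin{proof}
The map $V=F-\hat F$ is well defined on the torus, and $DV$ is $L^2$-orthogonal to $D\hat F$. Since $V_x=F_x$ and $|\Delta F|=|\beta||F_x|$,
\[
\int|F_x|^2\le\int|DV|^2=-\int\la V,\Delta F\ra\le\max|\beta|\int|V||F_x|\le\frac{\max|\beta|}{2\pi}\int|F_x|^2 .
\]
By conformality, $\int|F_x|^2=\mu(F)>0$.
\end{proof}

\begin{lem}\label{cylinder}
A solution on the cylinder $\C/\Z$ with $\beta\in L^2$ has $\beta\equiv0$.
\end{lem}

\begin{proof}
The function $\sigma(y)=\int_0^1|\beta|^2dx$ is integrable on $\R$, so it tends to $0$ along some sequences $s_k\to-\infty$ and $t_k\to+\infty$. By Lemma \ref{identities}, the period $\int_0^1\beta(\partial_x)\,dx$ and the flux $\int_0^1w\,\beta(\partial_y)\,dx$ are independent of $y$. As $w\le1$, both have absolute value at most $\sqrt{\sigma(y)}$, so both vanish. Since the period vanishes, $\beta=d\theta$ on the whole cylinder. Since $\dv(w\,d\theta)=0$ and the flux vanishes,
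\[
\int_{\{s_k<y<t_k\}}w|\beta|^2=\Big[\int_0^1(\theta-\hat\theta)\,w\,\theta_y\,dx\Big]_{y=s_k}^{y=t_k}\le\frac{\sigma(s_k)+\sigma(t_k)}{2\pi}\longrightarrow0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{tori}]
By uniformization we may regard $F_n$ as a solution on $T_n=\C/(\Z+\tau_n\Z)$, where $\operatorname{Im}\tau_n>0$, $|\operatorname{Re}\tau_n|\le\frac12$ and $|\tau_n|\ge1$.

Suppose that $\operatorname{Im}\tau_n\to\infty$ along a subsequence. By Lemma \ref{gap} we can translate the domain so that $|\beta_n(0)|\ge2\pi$. Lift $F_n$ to $\C/\Z$. Each compact subset of $\C/\Z$ projects injectively to $T_n$ for large $n$, and the integrals of $|dF_n|^2$ and $|\beta_n|^2$ over it are then at most $2\Lambda$. Also $|F_n|\le R$ by Lemma \ref{LY}. Proposition \ref{local} gives a limit solution on $\C/\Z$ with $\int|\beta|^2\le2\Lambda$ and $|\beta(0)|\ge2\pi$. This contradicts Lemma \ref{cylinder}.

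Hence a subsequence of $\tau_n$ converges in the upper half plane. Identify $\R^2/\Z^2$ with $T_n$ by $(s,t)\mapsto s+\tau_nt$. The metrics $|ds+\tau_n\,dt|^2$ converge smoothly, and (i) follows from Theorem \ref{main}.

If $\Lambda<16\pi$, then Lemma \ref{LY} gives $\sum_{F_\infty(p)=\xi}m(p)<2$ for every $\xi$. So $F_\infty$ is injective and has no branch points, which proves (ii). The same argument shows that the limit in Theorem \ref{main} is an embedding when $\Lambda<16\pi$.
\end{proof}

\end{document}
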